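\documentclass[12pt]{amsart}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[The sharp $L^p$ Rellich inequality]{The sharp $L^p$ Rellich inequality on half-spaces and convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barbatis asked in \cite{b} for the best constant in
\[
\int_\Omega|\Delta u|^p\ge c\int_\Omega\frac{|u|^p}{d(\cdot,\partial\Omega)^{2p}},\qquad u\in C_0^\infty(\Omega),
\]
and pointed out that it is unknown for every $p\ne2$, even on a half-space. We prove that it equals the one-dimensional constant $\big((p-1)(2p-1)/p^2\big)^p$ on half-spaces of every dimension for $1<p\le8/3$, on every convex planar domain for $1<p\le3$, and on every convex domain of $\R^n$ when $p\ge2$ and $(p-1)(p-2)\le2/(n-1)$. The planar result follows, by the Riemann mapping theorem, from a sharp conformally invariant $L^p$ Hardy inequality for $\bar\partial$.

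We also show that an upper bound on $p$ is necessary: for $p\ge200$ the one-dimensional constant fails on every convex domain in every dimension $n\ge2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a proper domain in $\R^n$, $n\ge2$, and let $d$ be the distance to $\partial\Omega$. On a convex domain, Hardy's inequality has the same constant as on the half-line (Marcus, Mizel and Pinchover \cite{mmp}, Matskewich and Sobolevskii \cite{ms}).

\medskip
\noindent\textbf{Theorem A.} \emph{If $\Omega$ is convex and $1<p<\infty$, then
\[
\int_\Omega|\nabla u|^p\ge\Big(\frac{p-1}p\Big)^p\int_\Omega\frac{|u|^p}{d^p},\qquad u\in C_0^\infty(\Omega),
\]
and the constant is sharp.}
\medskip

For $p=n=2$, Wang and Ye \cite{wy} conjectured that the difference of the two sides can replace the Dirichlet integral in Moser's inequality. Lu and Yang \cite{ly} proved this by transferring the problem to the hyperbolic disc. The case $p=n\ge3$ on the ball is due to Nguyen \cite{n}.

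The higher order theory starts from Owen's inequality \cite{o}
\[
\int_\Omega|\Delta u|^2\ge\frac9{16}\int_\Omega\frac{u^2}{d^4}
\]
on convex domains, and from its polyharmonic analogues. See \cite{bt} for remainder terms and \cite{ly2} for a Hardy--Adams inequality in dimension four. These results belong to $L^2$, where $\|\Delta u\|_2=\|\nabla^2u\|_2$. A second order analogue of the Wang--Ye inequality in $\R^n$ would involve $L^{n/2}$, and for $p\neq2$ even the underlying constant
\[
R_p(\Omega)=\inf_{0\ne u\in C_0^\infty(\Omega)}\frac{\int_\Omega|\Delta u|^p}{\int_\Omega|u|^pd^{-2p}}
\]
has been missing. Its value on the half-line is
\[
A_p=\Big(\frac{(p-1)(2p-1)}{p^2}\Big)^p .
\]
The known lower bounds on convex domains combine \cite{bt} with the Calder\'on--Zygmund inequality and lose the constant of the latter. In contrast, the sharp $L^p$ Rellich constant for the distance to a point was found by Davies and Hinz \cite{dh}. The following is the second order case of Problem 3 in the survey of Barbatis \cite{b}.

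\medskip
\noindent\textbf{Problem} (\cite{b}). \emph{Find $R_p(\Omega)$ for $p\ne2$, in particular when $\Omega$ is the half-space $\R^n_+=\{(x,t):x\in\R^{n-1},\ t>0\}$.}
\medskip

We begin with the half-space.

\begin{theorem}\label{t1}
Let $n\ge2$ and $1<p\le8/3$. Then
\[
\int_{\R^n_+}|\Delta u|^p\,dxdt\ge A_p\int_{\R^n_+}\frac{|u|^p}{t^{2p}}\,dxdt,\qquad u\in C_0^\infty(\R^n_+),
\]
and $A_p$ is the best constant.
\end{theorem}

In the plane there is a stronger, conformally invariant statement. Let $\lambda_\Omega$ be the density of the hyperbolic metric of curvature $-1$.

\begin{theorem}\label{t2}
Let $\Omega\subsetneq\mathbb C$ be a simply connected domain and let $1<p\le3$. Then
\begin{equation}\label{dbar}
\int_\Omega|2\bar\partial v|^p\ge\Big(\frac{p-1}p\Big)^p\int_\Omega|v|^p\lambda_\Omega^p,\qquad v\in C_0^\infty(\Omega;\mathbb C),
\end{equation}
and the constant is sharp.
\end{theorem}

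For $p=2$ this is Hardy's inequality, because $\|2\bar\partial v\|_2=\|\nabla v\|_2$. Related $L^p$ estimates, based on the Beurling transform, were studied by Hedenmalm \cite{h}. Our result for convex domains is as follows.

\begin{theorem}\label{t3}
Let $\Omega$ be a proper convex domain in $\R^n$, and assume that either
\begin{enumerate}
\item[(i)] $n=2$ and $1<p\le3$, or
\item[(ii)] $n\ge2$, $p\ge2$ and $(p-1)(p-2)\le\frac2{n-1}$.
\end{enumerate}
Then, for all real $u\in C_0^\infty(\Omega)$,
\begin{equation}\label{main}
\int_\Omega|\Delta u|^p\ge\Big(\frac{p-1}p\Big)^p\int_\Omega\frac{|\nabla u|^p}{d^p}\ge A_p\int_\Omega\frac{|u|^p}{d^{2p}},
\end{equation}
and $R_p(\Omega)=A_p$. In case {\rm(ii)}, inequality \eqref{main} holds more generally whenever $\Delta d\le0$ in the sense of distributions.
\end{theorem}

Theorem A suggests that $R_p(\Omega)=A_p$ for all $p$. This is false.

\begin{theorem}\label{t4}
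If $n\ge2$ and $p\ge200$, then $R_p(\Omega)<A_p$ for every proper convex domain $\Omega\subset\R^n$, including the half-space.
\end{theorem}

In particular, the natural second order analogue of the Wang--Ye conjecture is false for $n\ge400$. Indeed, for $p=n/2$ the functional $\int|\Delta u|^p-A_p\int|u|^pd^{-2p}$ then takes negative values, so it controls no norm of $u$.

These theorems do not settle the Problem for every $p$. The numbers $8/3$ and $200$ are not optimized, and we do not determine $R_p(\R^n_+)$ for $p>8/3$ in general. For $n\ge3$ and $p<2$ we treat only the half-space.

The main difficulty is the range $1<p<2$. Integration by parts produces terms quadratic in $\Delta u$, and $|\Delta u|^p$ cannot absorb them. We pass to the dual exponent $q>2$ and estimate the solution of an auxiliary equation together with its gradient, using the weight $(|H|^2+\lambda|DH|^2)^{(q-2)/2}$. This combination goes back to Bernstein's method, and the size $\lambda\sim q$ is suggested by the two-point inequality of Bonami and Beckner \cite{be}. A pointwise inequality, Lemma \ref{point}, then removes the weight with no loss in the constant. The passage to convex planar domains follows Lu and Yang \cite{ly}; conformal maps were used earlier for Hardy's inequality by Ancona \cite{a}.

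Throughout, we write
\[
q=\frac p{p-1},\qquad a=\frac1q,\qquad b=\frac1p=1-a,
\]
so that $A_p=(a(1+a))^p$. For complex numbers, $\xi\cdot\eta=\operatorname{Re}(\bar\xi\eta)$.

\section{conformal maps and the distance function}

If $\varphi:\R^2_+\to\Omega$ is conformal, then $\lambda_\Omega(\varphi(x+it))\,|\varphi'(x+it)|=1/t$. If $\Omega$ is convex, then
\begin{equation}\label{schwarz}
\lambda_\Omega\ge1/d .
\end{equation}
This is the Schwarz lemma applied to a supporting half-plane; see \cite[Section 5]{ly}.

\begin{lemma}\label{conf}
For a given constant, inequality \eqref{dbar} holds on $\Omega$ if and only if it holds on $\R^2_+$.
\end{lemma}

\begin{proof}
Choose a holomorphic branch of $(\varphi')^{(2-p)/p}$ and put $\tilde v=(v\circ\varphi)(\varphi')^{(2-p)/p}$. Then
\[
|\bar\partial\tilde v|^p=|(\bar\partial v)\circ\varphi|^p|\varphi'|^2,\qquad
t^{-p}|\tilde v|^p=|(v\lambda_\Omega)\circ\varphi|^p|\varphi'|^2 .
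\]
Now change variables.
\end{proof}

The next two lemmas are standard. Recall that $d$ is concave on a convex domain, so that $\Delta d\le0$ there.

\begin{lemma}\label{hardy}
If $\Delta d\le0$ and $s>1$, then
\[
\int_\Omega|\nabla u\cdot\nabla d|^pd^{p-s}\ge\Big(\frac{s-1}p\Big)^p\int_\Omega|u|^pd^{-s},\qquad u\in C_0^\infty(\Omega).
\]
\end{lemma}

\begin{proof}
Expand $\int\nabla(|u|^pd^{1-s})\cdot\nabla d\ge0$ and use H\"older's inequality.
\end{proof}

\begin{lemma}\label{upper}
If $\Omega$ is convex, then $R_p(\Omega)\le R_p(\R^n_+)\le A_p$.
\end{lemma}

\begin{proof}
Take a point of $\Omega$ and a boundary point nearest to it. After a rigid motion, $B\subset\Omega\subset\R^n_+$, where $B$ is a ball tangent to $\{t=0\}$ at the origin. For large $k$, the domain $k\Omega$ contains any given compact subset of $\R^n_+$, and its distance function is at most $t$. Since $R_p(k\Omega)=R_p(\Omega)$, the first inequality follows.

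For the second, fix an even $\chi\in C_0^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ near $0$, and put
\begin{equation}\label{zeta}
\zeta_k(x,t)=\chi(k^{-1}\log t)\,\chi(e^{-2k}|x|).
\end{equation}
The quotient of $t^{1+a}\zeta_k$ tends to $A_p$ as $k\to\infty$.
\end{proof}

\section{the hyperbolic half-space}

We use the orthonormal frame of the hyperbolic metric on $\R^n_+$,
\[
Z=t\partial_t,\qquad X_j=t\partial_{x_j},\qquad D=(Z,X_1,\dots,X_{n-1}).
\]
These vector fields are skew-symmetric for the measure $d\mu=t^{-1}dxdt$. In Sections 3 and 4, integrals without a differential and the norms $\|\cdot\|_r$ refer to $\mu$. Set
\[
S'=\sum_jX_j^2,\qquad S=Z^2+S' .
\]
Direct computation gives
\begin{equation}\label{comm}
X_jZ=(Z-1)X_j,\qquad S'Z=(Z-2)S',
\end{equation}
\begin{equation}\label{conj}
\Delta(t^\gamma U)=t^{\gamma-2}\big(S+(2\gamma-1)Z+\gamma(\gamma-1)\big)U .
\end{equation}
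When $n=2$ we write $X=X_1$, $T=Z+iX$ and $\overline T=Z-iX$. The formal adjoint of $T$ is $-\overline T$, and
\begin{equation}\label{TT}
\overline TT=S+iX .
\end{equation}

\begin{lemma}\label{dense}
Let $m>0$ and $\gamma,\theta\in\R$, and set $S_\theta=S-X_1^2+(X_1-i\theta)^2$. Then $(m-\gamma Z-S_\theta)\,C_0^\infty(\R^n_+)$ is dense in $L^q(\mu)$.
\end{lemma}

\begin{proof}
Let $\phi\in L^p(\mu)$ annihilate the range. Then $\phi$ is smooth and $(S_\theta-\gamma Z)\phi=m\phi$. Put $\phi_\varepsilon=(|\phi|^2+\varepsilon^2)^{1/2}$. Kato's inequality \cite{k}, in the form $\phi_\varepsilon S\phi_\varepsilon\ge\phi\cdot S_\theta\phi$, gives
\[
(S-\gamma Z)\phi_\varepsilon^p\ge pm|\phi|^2\phi_\varepsilon^{p-2}.
\]
Hence $(S-\gamma Z)|\phi|^p\ge pm|\phi|^p$ in the sense of distributions. Test this with $\zeta_k$ from \eqref{zeta}. Since $(S+\gamma Z)\zeta_k\to0$ uniformly, we obtain $\phi=0$.
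\end{proof}

For $q>2$ define
\begin{equation}\label{const}
\ell=\frac{q-2}6,\qquad
\Gamma=\frac12+\frac72\ell+5\ell^2-\frac{\ell^3}{1+2\ell},\qquad
\kappa=\frac{(q-2)\ell^2}{2q}=\frac{3\ell^3}{2+6\ell}.
\end{equation}

\begin{lemma}\label{point}
Let $q>2$ and $H,g,G\in\mathbb C$. Let $\delta\ge|g-H|$ and $M=(|H|^2+\ell\delta^2)^{1/2}$. Then
\[
\frac{|G|^q-|g|^q}q\ge M^{q-2}\Big[\frac{|G|^2-|g|^2}2-\Gamma\delta^2+\kappa\frac{\delta^2|G-g|^2}{M^2}\Big],
\]
where the right side is read as zero if $M=0$.
\end{lemma}

\begin{proof}
The case $M=0$ is trivial, so by homogeneity we take $M=1$. Put
\[
\rho(r)=\frac{r^q-1}q-\frac{r^2-1}2\ge0,\qquad r\ge0 .
\]
Then $\rho(1)=\rho'(1)=0$ and $\rho''(r)=(q-1)r^{q-2}-1$. It suffices to prove
\begin{equation}\label{p1}
\kappa\delta^2|G-g|^2-\rho(|G|)\le\Big(3\ell^2-\frac{\ell^3}{1+2\ell}\Big)\delta^2,
\end{equation}
\begin{equation}\label{p2}
\rho(|g|)\le\Big(\frac12+\frac72\ell+2\ell^2\Big)\delta^2 .
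\end{equation}
We use $\ell\delta^2\le1$ and the Cauchy--Schwarz inequality in the form
\begin{equation}\label{cs}
(|H|+\tau\delta)^2\le1+\tau^2/\ell,\qquad\tau\ge0 .
\end{equation}

Let $\xi=(|G|-1)_+$. Then $\rho(|G|)\ge3\ell\xi^2\ge3\ell^2\delta^2\xi^2$ and $|G-g|\le1+|g|+\xi$. Maximizing in $\xi$ and using $(1+|g|)^2\le2(2+1/\ell)$, we find
\[
\kappa(1+|g|+\xi)^2-3\ell^2\xi^2\le\frac{3\ell^3}{2+5\ell}(1+|g|)^2\le3\ell^2-\frac{3\ell^3}{2+5\ell}.
\]
Since $3/(2+5\ell)\ge1/(1+2\ell)$, this proves \eqref{p1}.

To prove \eqref{p2}, suppose first that $|g|\le1$. Let $r=\min\{1,(|g|^2+\ell\delta^2)^{1/2}\}$. The triangle inequality gives $r\ge1-\delta$. On $[0,1]$ we have $-\rho'(s)\le s$ and $\rho''\le6\ell$. Therefore
\[
\rho(|g|)\le\frac{r^2-|g|^2}2+\rho(r)\le\frac\ell2\delta^2+3\ell\delta^2,
\]
which implies \eqref{p2}.

Now suppose that $|g|>1$, and set $k=3\ell=(q-2)/2$. Write
\[
\rho(|g|)\le\rho(|H|+\delta)=\int_1^{|H|+\delta}(|H|+\delta-s)\rho''(s)\,ds
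\]
and substitute $s=|H|+\tau\delta$. By \eqref{cs},
\[
\rho(|g|)\le\Big((1+2k)I-\frac12\Big)\delta^2,\qquad
I=\int_0^1(1-\tau)\Big(1+\frac{3\tau^2}k\Big)^kd\tau .
\]
It remains to check that
\[
Q:=1+\frac76k+\frac29k^2-(1+2k)I\ge0 .
\]

If $k\le1$, then $(1+y/k)^k\le1+y$ for $y\ge0$. Hence $I\le\frac34$ and $Q\ge\frac29k^2-\frac13k+\frac14>0$.

If $1\le k\le2$, then $(1+y/k)^k\le1+y+(1-\frac1k)\frac{y^2}2$. Hence $I\le\frac9{10}-\frac3{20k}$ and
\[
Q\ge\Big(\frac29k^2-\frac{19}{30}k+\frac25\Big)+\frac3{20k}\ge-0.052+0.075>0 .
\]

If $k\ge2$, Taylor's formula gives
\[
\Big(1+\frac yk\Big)^k\le1+y+\Big(1-\frac1k\Big)\frac{y^2}2+\Big(1-\frac2k\Big)\sum_{j\ge3}\frac{y^j}{j!}.
\]
Moreover,
\[
\sum_{j\ge3}\frac{3^j}{j!(2j+1)(2j+2)}\le\frac9{112}+\frac3{80}+2\cdot\frac{27}{1760}<\frac3{20},
\]
because each term is less than half of the preceding one. Hence $I\le\frac{21}{20}-\frac9{20k}$ and
\[
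Q\ge\Big(\frac29k^2-\frac{14}{15}k+\frac{17}{20}\Big)+\frac9{20k}.
\]
The quadratic in parentheses is always at least $-0.13$, and it is positive for $k\ge3$. For $k\le3$ the last term is at least $0.15$. So $Q>0$ in this case too.
\end{proof}

\section{proof of Theorem 1.1 and Theorem 1.2}

For $p<2$, both theorems follow by duality from the next lemma.

\begin{lemma}\label{dual}
Let $q>2$. Consider either of the following situations.
\begin{enumerate}
\item[(I)] $n\ge2$, $H\in C_0^\infty(\R^n_+;\R)$, and
\[
g=H+\frac1bZH,\qquad G=H-\frac1{ab}\big(S+(b-a)Z\big)H .
\]
\item[(II)] $n=2$, $H\in C_0^\infty(\R^2_+;\mathbb C)$, and
\[
g=H+TH,\qquad G=g-\frac1a\overline Tg .
\]
\end{enumerate}
Then $\|g\|_q\le\|G\|_q$. As $H$ varies, the functions $G$ form a dense subspace of the real, respectively complex, space $L^q(\mu)$.
\end{lemma}

\begin{proof}
In (I) we have $abG=(ab-(b-a)Z-S)H$. In (II), \eqref{TT} gives $aG=(a-\frac{a^2}4-bZ-S_{a/2})H$. So the density follows from Lemma \ref{dense}.

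Put $E=G-g$. In each case we shall choose a smooth, compactly supported, vector-valued function $\mathbf H$ and a function $\delta\ge|g-H|$ such that $M:=|\mathbf H|=(|H|^2+\ell\delta^2)^{1/2}$. With $W=M^{q-2}$, we shall prove
\begin{equation}\label{claim}
\int W\Big(g\cdot E+\frac{|E|^2}2\Big)\ge\int W\Big(\Gamma\delta^2-\kappa\frac{\delta^2|E|^2}{M^2}\Big).
\end{equation}
Since $g\cdot E+\frac12|E|^2=\frac12(|G|^2-|g|^2)$, Lemma \ref{point} then yields $\|g\|_q\le\|G\|_q$.

Integrals containing $W$ are taken over $\{M>0\}$. As $W\mathbf H$ is of class $C^1$, integration by parts gives
\begin{equation}\label{energy}
\begin{gathered}
\int W\Big(\mathbf H\cdot S\mathbf H+|D\mathbf H|^2+(q-2)|DM|^2\Big)=0,\\
\int W\,\mathbf H\cdot Z\mathbf H=0 .
\end{gathered}
\end{equation}

\emph{Case {\rm(I)}.} Let
\[
H_0=ZH,\quad\lambda=\frac\ell{b^2},\quad\mathbf H=(H,\sqrt\lambda H_0),\quad\delta=\frac{|H_0|}b,\quad e=abE .
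\]
The definitions give $SH=-bH_0-e$. By \eqref{comm}, $SZ=(Z-2)S+2Z^2$, so
\[
SH_0=(2-b)ZH_0+2bH_0+2e-Ze .
\]
Consequently,
\[
\mathbf H\cdot S\mathbf H=-b\,\mathbf H\cdot Z\mathbf H-He+\lambda H_0\big(2ZH_0+2bH_0+2e-Ze\big).
\]
Insert this in \eqref{energy}, integrate the term with $Ze$ by parts, and discard the squares of the $X_j$-derivatives. We obtain
\begin{align*}
\int WHe\ge\int W\Big\{&H_0^2+\lambda\big[(ZH_0)^2+(2H_0+e)ZH_0+2bH_0^2+2eH_0\big]\\
&+(q-2)\Big[(ZM)^2+\lambda eH_0\frac{ZM}M\Big]\Big\}.
\end{align*}
Completing the squares in $ZH_0$ and $ZM$ gives
\[
\int WHe\ge\int W\Big\{H_0^2+\lambda\Big[(2b-1)H_0^2+eH_0-\frac{e^2}4\Big]-\frac{(q-2)\lambda^2e^2H_0^2}{4M^2}\Big\}.
\]
Add $\int W(g-H)e$, divide by $ab$, and add $\frac12\int WE^2$. The left side of \eqref{claim} is thus at least
\begin{equation}\label{form}
\int W\Big(\gamma\delta^2-c\,\delta|E|+\alpha|E|^2-\kappa'\frac{\delta^2|E|^2}{M^2}\Big),
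\end{equation}
where
\begin{gather*}
\gamma=q-1+\ell\,\frac{q(q-2)}{q-1}\ge1+6\ell+6\ell^2,\qquad
c=1+\frac\ell b=\frac{1+8\ell+6\ell^2}{1+6\ell},\\
\alpha=\frac12-\frac\ell{4(q-1)}=\frac{2+11\ell}{4(1+6\ell)},\qquad
\kappa'=\frac{(q-2)\ell^2}{4(q-1)}\le\kappa .
\end{gather*}
Clearing the denominator and comparing coefficients shows that
\[
\frac{c^2}{4\alpha}=\frac{1+16\ell+76\ell^2+96\ell^3+36\ell^4}{2+23\ell+66\ell^2}\le\frac12+\frac52\ell+\ell^2 .
\]
Hence $\gamma-c^2/(4\alpha)\ge\Gamma$, and \eqref{claim} follows.

\emph{Case {\rm(II)}.} Let $H_0=ZH$, $H_1=XH$, $N^2=|H_0|^2+|H_1|^2$, and
\[
\lambda=2\ell,\quad\mathbf H=(H,\sqrt\lambda H_0,\sqrt\lambda H_1),\quad\delta=\sqrt2N,\quad e=aE .
\]
By \eqref{TT}, $\overline Tg=(S+Z)H$. Therefore
\begin{equation}\label{SH}
SH=ZH_0+XH_1=-H_0-e .
\end{equation}
From \eqref{comm} we get $XH_0=ZH_1-H_1$, $SZ=ZS-2X^2$ and $SX=XS+2ZX-X$. Hence
\[
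SH_0=-ZH_0-Ze-2XH_1,\qquad SH_1=ZH_1-Xe,
\]
and
\begin{align*}
\mathbf H\cdot S\mathbf H={}&-\mathbf H\cdot Z\mathbf H-H\cdot e\\
&+\lambda\big(2H_1\cdot ZH_1-2H_0\cdot XH_1-H_0\cdot Ze-H_1\cdot Xe\big).
\end{align*}
Insert this in \eqref{energy}, move the derivatives off $e$, and use \eqref{SH}. The result is
\[
\int WH\cdot e=\int W\big(N^2+\lambda Q_1+\lambda Q_2+(q-2)Q_3\big),
\]
where
\begin{align*}
Q_1&=|ZH_1|^2+|XH_0|^2+2H_1\cdot ZH_1,\\
Q_2&=|ZH_0|^2+|XH_1|^2-2H_0\cdot XH_1-e\cdot(H_0+e),\\
Q_3&=|DM|^2+\frac\lambda M\big((e\cdot H_0)ZM+(e\cdot H_1)XM\big).
\end{align*}
Eliminating $XH_0$ from $Q_1$, and $ZH_0$ from $Q_2$, we find
\begin{align*}
Q_1&=2|ZH_1|^2+|H_1|^2\ge|H_1|^2,\\
Q_2&=2|XH_1|^2+2e\cdot XH_1+|H_0|^2+H_0\cdot e\ge|H_0|^2+H_0\cdot e-\tfrac12|e|^2 .
\end{align*}
Also $Q_3\ge-\lambda^2|e|^2N^2/(4M^2)$. Since $g=H+H_0+iH_1$, it follows that
\begin{align*}
\int Wg\cdot e\ge\int W\Big\{&(1+\lambda)N^2+\big((1+\lambda)H_0+iH_1\big)\cdot e\\
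&-\frac\lambda2|e|^2-\frac{(q-2)\lambda^2|e|^2N^2}{4M^2}\Big\}.
\end{align*}
We have $|(1+\lambda)H_0+iH_1|\le((1+\lambda)^2+1)^{1/2}N$. Divide by $a$ and add $\frac12\int W|E|^2$. The left side of \eqref{claim} is again at least \eqref{form}, now with $\kappa'=\kappa$ and
\[
\gamma=(1+3\ell)(1+2\ell),\qquad c^2=1+2\ell+2\ell^2,\qquad\alpha=\frac12-\frac\ell q=\frac{1+2\ell}{2+6\ell}.
\]
For these values $\gamma-c^2/(4\alpha)=\Gamma$. This proves \eqref{claim}.
\end{proof}

For $p\ge2$ we use the following observation. Suppose that $F,Y\in L^p$ and
\begin{equation}\label{crit}
\int|Y|^{p-2}\big(Y\cdot(F-Y)+k|F-Y|^2\big)\ge0\qquad\text{for some }k\le\tfrac12 .
\end{equation}
Then $\int|Y|^{p-2}(|F|^2-|Y|^2)\ge0$, and H\"older's inequality gives $\|Y\|_p\le\|F\|_p$.

\medskip
\noindent\textbf{Proof of Theorem \ref{t1}.} Sharpness follows from Lemma \ref{upper}. We may take $u$ real, since the complex case follows by applying the real one to $\operatorname{Re}(e^{i\theta}u)$ and averaging over $\theta$.

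Let $1<p<2$. For $H$ as in Lemma \ref{dual}(I), put $h=t^bH/b$. By \eqref{conj}, $h_t=t^{-a}g$ and $t\Delta h=-at^{-a}G$. Hence
\[
a\int t^{-a}G\,\frac{u_t}t\,dxdt=-\int u_t\Delta h\,dxdt=\int h_t\Delta u\,dxdt\le\|G\|_q\|\Delta u\|_{L^p(dxdt)} .
\]
The functions $t^{-a}G$ are dense in $L^q(dxdt)$, and their norm there is $\|G\|_q$. Therefore
\[
a^p\int|u_t|^pt^{-p}\,dxdt\le\int|\Delta u|^p\,dxdt .
\]
Lemma \ref{hardy} with $s=2p$ finishes this case.

Let $2\le p\le8/3$. Write $u=t^{1+a}U$ and $\Delta u=a(1+a)t^{a-1}F$. We must show that $\|U\|_p\le\|F\|_p$. Set
\[
Y=U+\frac1aZU,\qquad\Xi=\frac{S'U}{a(1+a)} .
\]
By \eqref{conj} and \eqref{comm},
\[
\Xi=F-Y-\frac{ZY}{1+a},\qquad S'Y=(1+a)(Z-2+a)\Xi .
\]
Let $\psi=|Y|^{p-2}Y$. Then $\int\psi S'Y\le0$ and $\int\psi ZY=0$, so
\begin{align*}
0&\le\int\Xi\big(Z\psi+(2-a)\psi\big)\\
&=\int|Y|^{p-2}\Big[(2-a)Y(F-Y)+(p-1)\Big((F-Y)ZY-\frac{(ZY)^2}{1+a}\Big)\Big].
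\end{align*}
Completing the square in $ZY$ gives \eqref{crit} with
\[
k=\frac{(p-1)(1+a)}{4(2-a)}=\frac{(p-1)(2p-1)}{4(p+1)} .
\]
This is at most $\frac12$ for $2\le p\le\frac83$. Thus $\|Y\|_p\le\|F\|_p$. Finally, $\int|U|^p=\int|U|^{p-2}UY$ gives $\|U\|_p\le\|Y\|_p$. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{t2}.} By Lemma \ref{conf} we may take $\Omega=\R^2_+$. Write $\bar v=t^aV$ and $F=V+a^{-1}TV$. Then $|2\bar\partial v|=at^{a-1}|F|$, and \eqref{dbar} becomes
\[
\|V\|_p\le\|F\|_p .
\]
The choice $V=\zeta_k$ shows that this cannot be improved.

Let $1<p<2$. For $H$ as in Lemma \ref{dual}(II),
\[
\int G\cdot V=\int g\cdot F\le\|G\|_q\|F\|_p ,
\]
and the assertion follows by density.

Let $2\le p\le3$. Put $\psi=|V|^{p-2}V$ and $w=TV$. Where $V\ne0$, put $m=(V/|V|)\,T|V|$. Then
\begin{gather*}
T\psi=|V|^{p-2}\big(w+(p-2)m\big),\\
DV\cdot D\psi=|V|^{p-2}\big(|w-m|^2+(p-1)|m|^2\big).
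\end{gather*}
By \eqref{TT}, $(1-\overline T)T=Z-S$. Since $\int ZV\cdot\psi=0$, this implies
\[
\int w\cdot(\psi+T\psi)=\int DV\cdot D\psi .
\]
Combining these identities,
\[
0=\int|V|^{p-2}\big(V\cdot w+p\,w\cdot m-p|m|^2\big)\le\int|V|^{p-2}\Big(V\cdot w+\frac p4|w|^2\Big).
\]
As $w=a(F-V)$, this is \eqref{crit} with $Y=V$ and $k=(p-1)/4\le\frac12$. \qed

\section{proof of Theorem 1.3}

The second inequality in \eqref{main} is Lemma \ref{hardy} with $s=2p$. Once the first is proved, Lemma \ref{upper} gives $R_p(\Omega)=A_p$.

In case (i), apply Theorem \ref{t2} to $v=u_{x_1}-iu_{x_2}$. We have $2\bar\partial v=\Delta u$ and $|v|=|\nabla u|$, so the first inequality follows from \eqref{schwarz}.

In case (ii) we assume only that $\Delta d\le0$. Note that $2\le p\le3$. We combine the superharmonicity of $d$ with Bochner's identity
\[
\operatorname{div}(\Delta u\,\nabla u-\nabla^2u\,\nabla u)=(\Delta u)^2-|\nabla^2u|^2 ,
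\]
weighted by a power of $|\nabla u|$. Such weights are common in the regularity theory of the $p$-Laplacian; see for example \cite{cm}.

On $\{\nabla u\ne0\}$ set
\[
d\sigma=\frac{|\nabla u|^p}{d^p}\,dx,\qquad\nu=\frac{\nabla u}{|\nabla u|},\qquad B=\frac d{|\nabla u|}\nabla^2u .
\]
Decompose $B\nu=w\nu+\xi$ and $\nabla d=c\nu+\eta$ with $\xi,\eta\perp\nu$. Then $c^2+|\eta|^2=1$ almost everywhere. Let $B'$ be the restriction of the quadratic form $B$ to $\nu^\perp$ and let $h=\operatorname{tr}B'$, so that $|B'|^2\ge h^2/(n-1)$. Finally put
\[
y=\frac{w+h}a=\frac{d\,\Delta u}{a|\nabla u|}.
\]

The inequality $\int\nabla(|\nabla u|^pd^{1-p})\cdot\nabla d\,dx\ge0$ reads
\begin{equation}\label{c1}
\int(wc+\xi\cdot\eta-a)\,d\sigma\ge0 .
\end{equation}
Next, the vector field
\[
\Big(\frac{|\nabla u|}d\Big)^{p-2}(\Delta u\,\nabla u-\nabla^2u\,\nabla u)=\frac{|\nabla u|^p}{d^{p-1}}(h\nu-\xi)
\]
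is Lipschitz, has compact support, and vanishes where $\nabla u=0$. Its divergence therefore has integral zero over $\{\nabla u\neq0\}$. We have
\[
d\,\nabla\log(|\nabla u|/d)=(w-c)\nu+\xi-\eta,\qquad|B|^2=w^2+2|\xi|^2+|B'|^2,
\]
and so
\begin{equation}\label{c2}
\int\Big(h^2-|B'|^2+h\big(pw-(p-2)c\big)-p|\xi|^2+(p-2)\xi\cdot\eta\Big)d\sigma=0 .
\end{equation}

Add \eqref{c1} and \eqref{c2}, and substitute $w=ay-h$. The resulting integrand is at most
\[
a(yc-1)+(p-1)h(y-c)-\Big(p-1+\frac1{n-1}\Big)h^2+(p-1)\xi\cdot\eta-p|\xi|^2 .
\]
Maximizing in $h$ and $\xi$ bounds this by
\[
a\Big[yc-1+k(y-c)^2+\frac{p-1}4(1-c^2)\Big],\qquad k=\frac{p(p-1)}{4\big(p-1+\frac1{n-1}\big)} .
\]
The hypothesis on $p$ says exactly that $k\le\frac12$. Since also $(p-1)/4\le\frac12$, the bracket is at most $\frac12(y^2-1)$. Hence $\int y^2d\sigma\ge\int d\sigma$. By H\"older's inequality $\int|y|^pd\sigma\ge\int d\sigma$, which gives the first inequality in \eqref{main}. \qed

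\begin{remark}
The third order case of the Problem in \cite{b} follows in the same ranges. Apply Theorem \ref{t1} or Theorem \ref{t3} to $\omega\cdot\nabla u$, average over $\omega\in S^{n-1}$, and use Lemma \ref{hardy} with $s=3p$. This gives
\[
\int_\Omega|\nabla\Delta u|^p\ge\Big(\frac{(p-1)(2p-1)(3p-1)}{p^3}\Big)^p\int_\Omega\frac{|u|^p}{d^{3p}} .
\]
On convex domains the constant is sharp, by the proof of Lemma \ref{upper} with the test functions $t^{2+a}\zeta_k$.
\end{remark}

\section{proof of Theorem 1.4}

By Lemma \ref{upper} it is enough to treat the half-space. Let $\psi\in C_0^\infty(0,\infty)$, and take
\[
u=\psi(t)\,\chi(|x|/k)\cos x_1 .
\]
Letting $k\to\infty$, we obtain
\begin{equation}\label{mode}
R_p(\R^n_+)\int_0^\infty\frac{|\psi|^p}{t^{2p}}\,dt\le\int_0^\infty|\psi''-\psi|^p\,dt .
\end{equation}
By Fatou's lemma, \eqref{mode} extends to $\psi\in W^{2,p}_0(0,\infty)$.

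Define $\tau$ by $2e^{-\tau}=1+e^{-5}$, so that $0.68<\tau<0.7$. Let $f=1$ on $(0,\tau)$, $f=-1$ on $(\tau,5)$ and $f=0$ elsewhere, and set
\[
\psi(t)=\int_0^t\sinh(t-s)f(s)\,ds .
\]
Then $\psi(0)=\psi'(0)=0$ and $\psi''-\psi=f$. Since $\int_0^\infty e^{-s}f(s)\,ds=0$, the function $\psi$ is a multiple of $e^{-t}$ for $t>5$. Thus $\psi\in W_0^{2,p}(0,\infty)$, and the right side of \eqref{mode} equals $5$.

For $0.6\le t\le0.68$ we have
\[
\frac{2\psi(t)}{t^2}=\frac{2(\cosh t-1)}{t^2}\ge1+\frac{t^2}{12}\ge1.03 .
\]
For $p\ge200$ we also have $1.03^p>350$ and
\[
2^{-p}A_p=\Big(1-\frac1p\Big)^p\Big(1-\frac1{2p}\Big)^p>\frac15 .
\]
Therefore
\[
A_p\int_0^\infty\frac{|\psi|^p}{t^{2p}}\,dt>\frac15\cdot0.08\cdot350=5.6>5 .
\]
Comparison with \eqref{mode} gives $R_p(\R^n_+)<A_p$. \qed

\begin{thebibliography}{99}

\bibitem{a} A. Ancona, On strong barriers and an inequality of Hardy for domains in $\R^n$, J. London Math. Soc. (2) 34 (1986), 274--290.

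\bibitem{b} G. Barbatis, The Hardy constant: a review, arXiv:2311.08017.

\bibitem{bt} G. Barbatis, A. Tertikas, On a class of Rellich inequalities, J. Comput. Appl. Math. 194 (2006), 156--172.

\bibitem{be} W. Beckner, Inequalities in Fourier analysis, Ann. of Math. (2) 102 (1975), 159--182.

\bibitem{cm} A. Cianchi, V. Maz'ya, Second-order two-sided estimates in nonlinear elliptic problems, Arch. Ration. Mech. Anal. 229 (2018), 569--599.

\bibitem{dh} E. B. Davies, A. M. Hinz, Explicit constants for Rellich inequalities in $L_p(\Omega)$, Math. Z. 227 (1998), 511--523.

\bibitem{h} H. Hedenmalm, The Beurling operator for the hyperbolic plane, Ann. Acad. Sci. Fenn. Math. 37 (2012), 3--18.

\bibitem{k} T. Kato, Schr\"odinger operators with singular potentials, Israel J. Math. 13 (1972), 135--148.

\bibitem{ly} G. Lu, Q. Yang, A sharp Trudinger--Moser inequality on any bounded and convex planar domain, Calc. Var. Partial Differential Equations 55 (2016), Art. 153.

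\bibitem{ly2} G. Lu, Q. Yang, Sharp Hardy--Adams inequalities for bi-Laplacian on hyperbolic space of dimension four, Adv. Math. 319 (2017), 567--598.

\bibitem{mmp} M. Marcus, V. J. Mizel, Y. Pinchover, On the best constant for Hardy's inequality in $\R^n$, Trans. Amer. Math. Soc. 350 (1998), 3237--3255.

\bibitem{ms} T. Matskewich, P. E. Sobolevskii, The best possible constant in generalized Hardy's inequality for convex domain in $\R^n$, Nonlinear Anal. 28 (1997), 1601--1610.

\bibitem{n} V. H. Nguyen, The sharp Hardy--Moser--Trudinger inequality in dimension $n$, arXiv:1909.12587.

\bibitem{o} M. P. Owen, The Hardy--Rellich inequality for polyharmonic operators, Proc. Roy. Soc. Edinburgh Sect. A 129 (1999), 825--839.

\bibitem{wy} G. Wang, D. Ye, A Hardy--Moser--Trudinger inequality, Adv. Math. 230 (2012), 294--320.

\end{thebibliography}

\end{document}
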